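\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\oB}{\overline{B}}

\begin{document}

\title[Free boundaries for strongly degenerate operators]{Free boundary regularity in the obstacle problem for strongly degenerate operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Free boundary problems, degenerate elliptic equations, Isaacs operators, $p$-Laplacian.}
\subjclass[2020]{35R35, 35J70, 35J92}

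\begin{abstract}
We prove regularity of the free boundary in the obstacle problem
\[
\min\left\{f-|Du|^\gamma F(D^2u),\,u-\phi\right\}=0,\qquad f>0,
\]
at points where the gradient vanishes, in every dimension and for all $\gamma\ge\gamma_0(n,\lambda,\Lambda)$. At each such point, either the free boundary is locally a $C^{1,\alpha'}$ hypersurface, or the contact set lies in a slab of relative width $\gamma^{-1/40}$ at all small scales. The operator $F$ may be convex, or it may be any positively homogeneous uniformly elliptic operator, with no convexity or smoothness. The same result holds for the $p$-Laplacian with $p\ge p_0(n)$.

The main step shows that global solutions are convex up to an error that tends to zero as $\gamma\to\infty$. This convexity is produced by the degeneracy, and its proof uses no second derivatives of the solution. We also show that the degenerate part of the free boundary has Hausdorff dimension at most $n-1+C/\log\gamma$.
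\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main goals}

A membrane pressed against a rigid body rests on it over a region that is not known in advance. An unknown region also appears in optimal stopping, as the set of states at which one should stop. Both situations lead to an \emph{obstacle problem}, and the central question is the shape of this region.

For the Laplacian the answer is due to Caffarelli \cite{C77,C98}. At every free boundary point, either the free boundary is locally smooth, or the contact set lies in a slab of width $o(r)$ in the ball of radius $r$. The strength of this theorem is that it needs no flatness: a contact set of any positive thickness is enough. It rests on the convexity of global solutions. Lee \cite{L} extended the theory to convex fully nonlinear operators, and Lee and Park \cite{LP} treated a special class of nonconvex ones. The phenomenon is delicate. In the closely related Alt--Phillips problem, Savin and Yu \cite{SY} found singular cones whose contact set has positive density.

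Much less is known when the diffusion degenerates with the gradient. Da Silva and Vivas \cite{dSV1} began the study of the obstacle problem for $|Du|^\gamma F(D^2u)$. They proved existence, sharp growth at the free boundary and non-degeneracy, and they raised the question of the geometry of the free boundary. In \cite{dSV2} they showed, under a non-degeneracy condition, that its dimension is less than $n$. Related dead-core problems are studied in \cite{dSLR}.

For the $p$-Laplacian, optimal growth is proved in \cite{ALS}. With zero obstacle the free boundary is porous \cite{KKPS} and, for $p>2$, has locally finite $(n-1)$-dimensional measure \cite{LS}. For $f\equiv0$, Figalli, Krummel and Ros-Oton \cite{FKR} proved rectifiability under a concavity condition on the obstacle, and showed that corners occur at its critical points. Closest to our purpose is the work of De Silva and Savin \cite{DS}, who proved smoothness of \emph{flat} free boundaries for equations $\Delta w=h(Dw)/w$. The equation $|Du|^\gamma\Delta u=1$ takes this form after a change of unknown. See also \cite{Z} for nonconvex Alt--Phillips problems.

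We know of no published result, for either family of degenerate operators, that deduces regularity at a point of vanishing gradient from thickness alone. Here we prove one, in every dimension, when the degeneracy is strong.

\subsection{The operators and their difficulties}

Let $\Omega\subset\R^n$ be open, $n\ge2$. We consider
\begin{equation}\label{eq.obs}
\min\left\{f-\G[u],\,u-\phi\right\}=0\quad\text{in }\Omega,
\end{equation}
where $f$ is positive and locally Lipschitz, $\phi\in C^3(\Omega)$, $\gamma\ge2$, and
\[
\G[u]=|Du|^\gamma F(D^2u)+\mu|Du|^{\gamma-2}D^2u\,Du\cdot Du .
\]
We assume $F(0)=0$ and $\M^-(X-Y)\le F(X)-F(Y)\le\M^+(X-Y)$, where $\M^\pm=\M^\pm_{\lambda,\Lambda}$ are the Pucci operators. Two cases are allowed.
\begin{enumerate}
\item[(A)] $\mu=0$, and $F(tX)\ge tF(X)$ for all $t\ge1$. This holds if $F$ is convex, as in \cite{dSV1}, and also if $F$ is positively homogeneous of degree one.
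\item[(B)] $\mu=\gamma$ and $F(X)=\mathrm{Tr}\,X$, so that $\G=\Delta_p$ with $p=\gamma+2$.
\end{enumerate}
Throughout, $\alpha=\frac1{1+\gamma}$ and $\beta=1+\alpha$. We write
\[
\K=\{u=\phi\},\qquad \Gamma=\Omega\cap\partial\{u>\phi\},\qquad \Gamma_0=\Gamma\cap\{D\phi=0\}.
\]
Near a point of $\Gamma\setminus\Gamma_0$ the equation is uniformly elliptic, so our concern is $\Gamma_0$. For a constant obstacle, $\Gamma_0$ is the whole free boundary.

Caffarelli's proof of convexity applies the maximum principle to $u_{ee}$. This breaks down already for $\Delta u=H(Du)$ with $H(\xi)=|\xi|^{-\gamma}$. Solutions are in general no better than $C^{1,\alpha}$ (see \cite{ART,IS1}), so $D^2u$ is unbounded. Moreover, the equation for $u_{ee}$ contains $D^2H\,Du_e\cdot Du_e$, which has no sign. For nonconvex $F$ there is no useful inequality for $u_{ee}$ at all.

We use a different source of convexity. When $\gamma$ is large, a global solution has slope at most about $1$, and from every point where it is positive it climbs with slope about $1$ over a long distance. As for Busemann functions, these two facts give an approximate supporting plane at every point. A Bernstein argument then turns this into an estimate for the gradient.

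\subsection{Statement of main results}

\begin{thm}[{\bf Regular or thin}]\label{main}
There is $\gamma_0=\gamma_0(n,\lambda,\Lambda)$ with the following property. Let $\gamma\ge\gamma_0$, let $u$ be a viscosity solution of \eqref{eq.obs}, and let $x_0\in\Gamma_0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] Near $x_0$, after a rotation, $\{u>\phi\}=\{x_n>h(x')\}$ with $h\in C^{1,\alpha'}$ for some $\alpha'>0$.
\item[(ii)] For all small $r$, the set $\K\cap\oB_r(x_0)$ lies in a slab of width $\gamma^{-1/40}r$.
\end{enumerate}
\end{thm}

\begin{cor}[{\bf Density gap}]\label{cor}
In the setting of Theorem \ref{main}, the density of $\K$ at $x_0$ is $\frac12$ and {\rm(i)} holds, or the upper density is at most $C(n)\gamma^{-1/40}$. Moreover, {\rm(i)} holds if near $x_0$ the set $\K$ is the subgraph of an $L$-Lipschitz function with $1\le L<\frac12\gamma^{1/40}$.
\end{cor}

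By a \emph{global solution} we mean a solution of \eqref{eq.obs} in $\R^n$ with $f\equiv1$, $\phi\equiv0$, $F$ positively homogeneous and $0\in\Gamma$. No growth condition is imposed.

\begin{thm}[{\bf Almost convexity}]\label{convex}
If $\gamma\ge\gamma_0$ and $u$ is a global solution, then for all $R>0$
\[
u(y)\ge u(x)+Du(x)\cdot(y-x)-7\gamma^{-1/36}R^\beta\qquad\text{for all }x,y\in\oB_R .
\]
\end{thm}

\begin{thm}[{\bf Size of the free boundary}]\label{dim}
If $\gamma\ge\gamma_0$ and $u$ solves \eqref{eq.obs}, then $\Gamma_0$ has Hausdorff dimension at most $n-1+C(n)/\log\gamma$.
\end{thm}

\begin{rem}[{\bf What is not proved}]
Theorem \ref{main} falls short of the full analogue of Caffarelli's theorem in two ways. The exponent $\gamma$ must be large, and the width in (ii) is a small fixed fraction of $r$ rather than $o(r)$. Nor do we prove that global solutions are exactly convex. The powers of $\gamma$ have not been optimized.
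\end{rem}

Several ideas in the proofs come from elsewhere. Lemma \ref{bern} is a form of Barles' weak Bernstein method \cite{B}, and Lemma \ref{modica} is an estimate of Modica type \cite{M}. The passage from uniform closeness to a gradient bound is modelled on the flatness estimate of Evans and Smart \cite{ES}. Proposition \ref{cone} and Lemma \ref{mono} adapt Caffarelli's auxiliary function $Cu_e-u$ from \cite{C98}, and Proposition \ref{c1a} follows the scheme of \cite{AC}. Large exponents are also exploited in \cite{dSRS} for dead-core problems and in \cite{MWZ} for interior regularity.

Section \ref{sec.pre} contains the rescalings and the Bernstein lemma. Section \ref{sec.glob} treats global solutions and proves Theorem \ref{convex}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec.reg}, which ends with examples, and Theorem \ref{dim} is proved in Section \ref{sec.dim}. The known estimates that we use are stated in the Appendix.

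\section{Rescaled solutions and a Bernstein lemma}\label{sec.pre}

\begin{defi}[{\bf Viscosity solutions}]
A function $u\in C(\Omega)$ solves \eqref{eq.obs} if $u\ge\phi$ and, for $\varphi\in C^2$,
\begin{itemize}
\item $\G[\varphi]\le f$ at every point where $u-\varphi$ has a local minimum;
\item $\G[\varphi]\ge f$ at every point of $\{u>\phi\}$ where $u-\varphi$ has a local maximum.
\end{itemize}
Here $\G[\varphi]=0$ where $D\varphi=0$.
\end{defi}

For a unit vector $\nu$, the operator $X\mapsto F(X)+\mu X\nu\cdot\nu$ has ellipticity constants $\lambda$ and $\Lambda+\mu$. We denote the corresponding Pucci operators by $\M_\mu^\pm$.

Fix $\Omega'\Subset\Omega$. In this section and in Section \ref{sec.reg}, constants may depend on $n,\lambda,\Lambda,\gamma,\Omega'$, $f$ and $\phi$. For $z\in\Gamma\cap\Omega'$ and $r>0$, set
\[
s=r^\alpha+|D\phi(z)|,\qquad \theta=\frac{r}{s^{1+\gamma}}\in(0,1],
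\]
\begin{equation}\label{eq.resc}
U(x)=\frac{u(z+rx)-\phi(z)}{rs},\qquad \psi(x)=\frac{\phi(z+rx)-\phi(z)}{rs},\qquad V=U-\psi .
\end{equation}
Then $U$ solves \eqref{eq.obs} with obstacle $\psi$, source $g(x)=\theta f(z+rx)$, and $F$ replaced by $\frac rsF(\frac sr\,\cdot)$. The new operator satisfies the same assumptions, and we still write $F$ and $\G$. In any fixed ball, if $s$ is small,
\begin{equation}\label{eq.data}
\begin{gathered}
|D\psi(0)|=1-\theta^\alpha,\qquad |D^2\psi|\le C\frac rs\le C\min\{\theta s,\,r^{1/2}\},\\
|D^3\psi|+|Dg|\le C\theta r,\qquad c\theta\le g\le C\theta .
\end{gathered}
\end{equation}

\begin{lem}[{\bf Growth and non-degeneracy}]\label{basic}
For every $R\ge1$ there are positive constants $s_R,\theta_R,c,C$ such that, if $s\le s_R$:
\begin{enumerate}
\item[(a)] $\|U\|_{C^{1,\alpha_0}(B_R)}\le C$, with $\alpha_0$ as in Theorem \ref{A2}, and $V+|DV|\le C\theta$ in $B_R$;
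\item[(b)] if $\theta\le\theta_R$, then $|DU|\ge\frac12$ in $B_R$;
\item[(c)] $\max_{\oB_\rho(x)}V\ge V(x)+c\theta\rho^2$ whenever $x\in\overline{\{V>0\}}$ and $\oB_\rho(x)\subset B_R$.
\end{enumerate}
\end{lem}

\begin{proof}
We separate two regimes, as in \cite{ALS,dSV1}. A test function touching $U$ from above at a contact point also touches $\psi$ from above. Hence, by \eqref{eq.data},
\begin{equation}\label{eq.two}
-C\theta\le\G[U]\le C\theta\quad\text{in }B_{16R}
\end{equation}
in the viscosity sense. Since $U\ge\psi\ge-C$ and $U(0)=0$, Theorems \ref{A1} and \ref{A2} bound $U$ in $C^{1,\alpha_0}(B_{4R})$. This proves (a) when $\theta$ is bounded below.

If $\theta<1$, apply the same bound at the radius $r_z=|D\phi(z)|^{1+\gamma}$. It gives
\[
|Du(y)-D\phi(z)|\le C|D\phi(z)|\,\big(|y-z|/r_z\big)^{\alpha_0}\quad\text{in }B_{r_z}(z).
\]
Now $r/r_z=\theta(1-\theta^\alpha)^{-1-\gamma}$. So for small $\theta$ we get $\frac12\le|DU|\le2$ in $B_{4R}$, which proves (b).

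In that case $W=(U-D\psi(0)\cdot x)/\theta$ satisfies $W\ge-C$ and $W(0)=0$. By \eqref{eq.two},
\[
-C\le\theta^{-1}F(\theta D^2W)+\mu D^2W\nu\cdot\nu\le C,
\]
where $\nu=DU/|DU|$ has bounded H\"older norm. The Harnack inequality and the last part of Theorem \ref{A2} give $|DW|\le C$ in $B_R$. This completes (a).

Finally, $|DU|\le C$, $g\ge c\theta$ and $|D^2\psi|\le C\theta s$. For small $s$ it follows that $\M^+_\mu(D^2V)\ge c\theta$ in $\{V>0\}\cap B_R$. If $V(x)>0$ and $c'$ is small, the positive maximum of $V-c'\theta|\cdot-x|^2$ over $\oB_\rho(x)$ is therefore attained on the boundary. This and continuity give (c).
\end{proof}

\begin{rem}[{\bf Blow-ups}]\label{blow}
Let $z_j\in\Gamma_0$ converge to $z\in\Omega$, and let $r_j\to0$. Then $\theta=1$ and $\psi_j\to0$. The rescaled operators converge to $F^*(X)=\lim_{t\to\infty}F(tX)/t$, which exists by monotonicity in $t$ and is positively homogeneous. By Lemma \ref{basic}(a), a subsequence of $V_j$ converges in $C^1_{\rm loc}(\R^n)$ to a solution for $F^*$ with zero obstacle and source $f(z)$. By Lemma \ref{basic}(c), limits of free boundary points are free boundary points. Hence the limit is $f(z)^\alpha$ times a global solution.
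\end{rem}

The next lemma replaces differentiation of the equation, which is not possible for general $F$.

\begin{lem}[{\bf Bernstein inequality}]\label{bern}
Let $u\in C^1$ be a viscosity solution of $\G[u]=g$ near $\bar x$, with $g$ positive and Lipschitz. Let $a\in\R^n$, $k>0$ and $G=G(x,u)\in C^2$. Assume that $G_u\ge0$ or that $F$ is positively homogeneous. Suppose that
\[
\Phi(x)=a\cdot Du(x)+\tfrac k2|Du(x)|^2+G(x,u(x))
\]
has a local maximum at $\bar x$. Then $\xi=Du(\bar x)\ne0$, and
\begin{equation}\label{eq.bern}
\begin{split}
\frac{c_0k}{\gamma^2}H^2+G_uH+\gamma H\frac{\zeta\cdot\nu}{|\xi|}&+\M^-(Z)+\mu Z\nu\cdot\nu\\
&\le\frac{3\mu|\zeta^\top|^2}{k|\xi|^2}+\frac{\mathrm{Lip}(g)}{g(\bar x)}|a+k\xi|\,H .
\end{split}
\end{equation}
Here $c_0=c_0(n,\lambda,\Lambda)>0$, $\nu=\xi/|\xi|$ and $H=g(\bar x)|\xi|^{-\gamma}$. The vector $\zeta$ and the matrix $Z$ are the gradient and Hessian at $\bar x$ of
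\[
x\mapsto G\big(x,u(\bar x)+\xi\cdot(x-\bar x)\big),
\]
and $\zeta^\top=\zeta-(\zeta\cdot\nu)\nu$.
\end{lem}

\begin{proof}
Subtracting $|x-\bar x|^4$ from $G$, we may assume that the maximum is strict in a ball $\oB_\rho(\bar x)$. For small $t>0$ put $w=u-tG(\cdot,u)$, and let $(x_t,y_t)$ maximize
\[
u(y)-w(x)-\frac{|y-x-ta|^2}{2kt}\qquad\text{over }\oB_\rho(\bar x)\times\oB_{2\rho}(\bar x).
\]
Write $y=x+th$. Since $u$ is Lipschitz, $h_t=(y_t-x_t)/t$ stays bounded. Divided by $t$, the function above converges, uniformly for bounded $h$, to
\[
Du(x)\cdot h-\frac{|h-a|^2}{2k}+G(x,u(x)).
\]
The maximum of this in $h$ is $\Phi(x)$, attained only at $h=a+kDu(x)$. Hence $x_t\to\bar x$ and $h_t\to a+k\xi$.

Let $\xi_t=Du(x_t)$ and $q_t=Du(y_t)$, and define $\zeta_t,Z_t$ at $x_t$ as in the statement. The first order conditions give $q_t=Dw(x_t)=\xi_t-t\zeta_t$. By the theorem of sums \cite[Theorem 3.2]{CIL}, there are $(q_t,Y)\in\overline J^{2,+}u(y_t)$ and $(q_t,X)\in\overline J^{2,-}w(x_t)$ with
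\begin{equation}\label{eq.sums}
\|Y\|\le\frac3{kt},\qquad Yb\cdot b-Xb'\cdot b'\le\frac3{kt}|b-b'|^2\quad\text{for all }b,b'\in\R^n.
\end{equation}
For small $t$, the map $u\mapsto u-tG(x,u)$ is an increasing $C^2$ change of variable. Therefore
\[
X=(1-tG_u)X'-tZ_t\qquad\text{with }(\xi_t,X')\in\overline J^{2,-}u(x_t).
\]

Let a hat denote normalization to unit length. The subsolution inequality forces $q_t\neq0$, and gives
\begin{equation}\label{eq.sub}
H_1:=g(y_t)|q_t|^{-\gamma}\le F(Y)+\mu Y\hat q_t\cdot\hat q_t\le(n\Lambda+\mu)\|Y\|.
\end{equation}
By \eqref{eq.sums}, $|q_t|\ge ct^{1/\gamma}$. As $\gamma>1$, we get $|\xi_t-q_t|\le Ct=o(|q_t|)$, and so $\xi_t\ne0$. Put $H_2=g(x_t)|\xi_t|^{-\gamma}$. Our assumptions imply $F((1-tG_u)X')\le(1-tG_u)F(X')$. Thus the supersolution inequality gives
\begin{equation}\label{eq.super}
F(X)+\mu X\hat\xi_t\cdot\hat\xi_t\le(1-tG_u)H_2-t\M^-(Z_t)-t\mu Z_t\hat\xi_t\cdot\hat\xi_t .
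\end{equation}

Take $b=b'+\tau Yb'$ in \eqref{eq.sums} and use $Y\ge-\frac3{kt}I$. We obtain $X\ge Y+(2\tau-\frac{6\tau^2}{kt})Y^2$. With $\tau=kt/6$, ellipticity and \eqref{eq.sub} yield
\[
F(X)\ge F(Y)+\frac{\lambda kt}6\|Y\|^2\ge F(Y)+\frac{c_0kt}{\gamma^2}H_1^2,\qquad c_0=\frac{\lambda}{6(n\Lambda+1)^2}.
\]
Next take $b=\hat q_t$ and $b'=\hat\xi_t$ in \eqref{eq.sums}. Combining these two inequalities with \eqref{eq.sub} and \eqref{eq.super}, we find
\[
\frac{c_0k}{\gamma^2}H_1^2+\frac{H_1-H_2}t+G_uH_2+\M^-(Z_t)+\mu Z_t\hat\xi_t\cdot\hat\xi_t\le\frac{3\mu|\hat q_t-\hat\xi_t|^2}{kt^2}.
\]
If $\xi=0$, then $q_t\to0$. The first term is at least $c|q_t|^{-2\gamma}$ and all the others are $O(|q_t|^{-\gamma-1})$, which is impossible. So $\xi\ne0$. Letting $t\to0$ and using $q_t=\xi_t-t\zeta_t$ gives \eqref{eq.bern}.
\end{proof}

\section{Global solutions and the proof of Theorem \ref{convex}}\label{sec.glob}

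In this section $u$ is a global solution. The constants $c,C$ depend only on $n,\lambda,\Lambda$, and $\gamma$ is large in terms of these. We write
\[
\varepsilon_\gamma=\frac{\log\gamma}{\gamma},\qquad \sigma=\frac{11\log\gamma}{\sqrt\gamma},\qquad \eta=\gamma^{-1/36}.
\]
Note that $\sigma\le\eta^{17}$.

\begin{lem}[{\bf Gradient bound}]\label{modica}
For every $R>0$,
\begin{equation}\label{eq.mod}
|Du|^{\gamma+1}\le\frac{3\gamma R}{\lambda+\mu}\quad\text{in }\oB_R .
\end{equation}
In particular, $|Du|\le1+3\varepsilon_\gamma\le2$ in $\oB_{2\sqrt\gamma}$.
\end{lem}

\begin{proof}
Let $m=\frac2{\gamma+2}$ and $N=\sup_{\{u>0\}}|Du|^2u^{-m}$. If $u(x)=r^\beta>0$, then $w=r^{-\beta}u(x+r\,\cdot)$ satisfies $w\ge0$, $w(0)=1$ and $0\le\G[w]\le1$. By Theorems \ref{A1} and \ref{A2}, these functions form a bounded family in $C^{1,\alpha_0}(B_1)$. The quotient defining $N$ is invariant under this rescaling, so $N<\infty$.

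Passing to the limit along a maximizing sequence, we obtain $w$ with $\G[w]=1$ near $0$, $w(0)=1$, and $|Dw|^2\le Nw^m$ with equality at $0$. Apply Lemma \ref{bern} with $a=0$, $k=1$ and $G(x,u)=-\frac N2u^m$. Then $\zeta=G_u\xi$, so $\zeta^\top=0$, and $Z=(1-m)|G_u|\,\xi\otimes\xi$. Inequality \eqref{eq.bern} gives
\[
(\lambda+\mu)(1-m)|\xi|^2\le(1+\gamma)|\xi|^{-\gamma}.
\]
Since $|\xi|^2=N$, we conclude that
\[
|Du|^{\gamma+2}\le\frac{(\gamma+1)(\gamma+2)}{\gamma(\lambda+\mu)}\,u\le\frac{3\gamma}{\lambda+\mu}\,u\quad\text{in }\R^n .
\]
As $u\le R\max_{\oB_R}|Du|$ in $\oB_R$, \eqref{eq.mod} follows.
\end{proof}

\begin{lem}[{\bf Ascent}]\label{ascent}
If $x\in\overline{\{u>0\}}$ and $R\ge1/\gamma$, then
\[
\max_{\partial B_R(x)}u\ge u(x)+(1-4\varepsilon_\gamma)R .
\]
\end{lem}

\begin{proof}
By continuity we may assume $u(x)>0$. Let
\[
A=\gamma^{-2\alpha},\qquad \rho(y)=(|y-x|^2+\tau^2)^{1/2},\qquad \varphi=A\rho^\beta/\beta .
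\]
Then $|D\varphi|\le A\rho^\alpha$ and $0\le D^2\varphi\le A\rho^{\alpha-1}I$, so $\G[\varphi]\le\gamma^{-2}(n\Lambda+\mu)<1$. For small $\tau$, the maximum of $u-\varphi$ over $\oB_R(x)$ is positive. It is thus attained where $u>0$, and hence on $\partial B_R(x)$. Let $\tau\to0$, and note that $AR^\alpha/\beta\ge\gamma^{-3\alpha}/\beta\ge1-4\varepsilon_\gamma$.
\end{proof}

\begin{lem}[{\bf Convex approximation}]\label{approx}
There is a convex $1$-Lipschitz function $w$ on $\R^n$ such that $u\le w\le u+\sigma$ in $\oB_2$.
\end{lem}

\begin{proof}
Let $R=\sqrt\gamma$. For $x\in\oB_2$ with $u(x)>0$, Lemma \ref{ascent} gives a point $z=x+R\nu_x$, with $|\nu_x|=1$, such that $u(z)\ge u(x)+(1-4\varepsilon_\gamma)R$. For $y\in\oB_2$ we have $|z-y|\le2R$ and
\[
|z-y|\le R-\nu_x\cdot(y-x)+\frac{|y-x|^2}{2R}.
\]
By Lemma \ref{modica},
\[
u(y)\ge u(z)-(1+3\varepsilon_\gamma)|z-y|\ge u(x)+\nu_x\cdot(y-x)-10\varepsilon_\gamma R-\frac8R .
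\]
The error is at most $\sigma$. Let $w$ be the supremum of $0$ and of all the affine functions $y\mapsto u(x)+\nu_x\cdot(y-x)$.
\end{proof}

Lemma \ref{approx} does not control $Du$ by interpolation, because $Du$ has no modulus of continuity that is uniform in $\gamma$. We use Lemma \ref{bern} instead, together with the following observation.

\begin{rem}[{\bf The gradient at a maximum point}]\label{unit}
Suppose that, in Lemma \ref{bern}, $g\equiv1$ and at $\bar x$
\[
G_u\ge0,\qquad k\ge\gamma^{-1/2},\qquad|\zeta|\le\gamma^{1/4},\qquad Z\ge-\gamma I .
\]
Then $|\xi|\ge1-10\varepsilon_\gamma$. Indeed, if $|\xi|\le1$, then $H\ge1$ and $|\xi|^{-1}\le H^{1/2}$. So \eqref{eq.bern} gives $c_0\gamma^{-5/2}H^2\le C\gamma^2H^{3/2}$, and therefore $|\xi|^{-\gamma}=H\le\gamma^{10}$.
\end{rem}

\begin{proof}[{\bf Proof of Theorem \ref{convex}}]
By scaling we may take $R=1$. Let $w_1$ and $w_2$ be the mollifications of $w$ with a radial kernel at radii $\eta^{17}$ and $\eta^7$. They are smooth, convex and $1$-Lipschitz, and in $\oB_2$
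\[
0\le w_1-u\le2\eta^{17},\qquad0\le w_2-u\le2\eta^7,\qquad D^2w_2\le C\eta^{-7}I .
\]
Fix $x_0\ne y$ in $\oB_1$, and set
\[
\ell=|y-x_0|,\qquad e=\frac{y-x_0}\ell,\qquad m=\frac{u(y)-u(x_0)+3\eta}{\ell}.
\]
Since $\ell\le2$, it suffices to show that $u_e(x_0)\le m+2\eta$. Suppose not. For $x\in\oB_\eta(x_0)$ and $i=1,2$, convexity gives
\begin{equation}\label{eq.slope}
\partial_ew_i(x)\le\frac{w_i(x+\ell e)-w_i(x)}{\ell}\le\frac{w_i(y)-w_i(x_0)+2\eta}\ell\le m .
\end{equation}
Let $\bar x$ be a maximum point in $\oB_\eta(x_0)$ of
\[
\Phi=u_e+\tfrac12\eta^2|Du|^2+\eta^{-17}(w_1-u)^2+\eta^{-5}(u-w_2)-\eta^{-3}|x-x_0|^2 .
\]
The three middle terms are $O(\eta^2)$. From $\Phi(\bar x)\ge\Phi(x_0)$ we get
\[
u_e(\bar x)\ge m+\eta\qquad\text{and}\qquad|\bar x-x_0|^2\le5\eta^3 .
\]
In particular, $\bar x$ is an interior point. Also $u(\bar x)>0$. Otherwise $u_e(\bar x)=0$, while $u(x_0)\le2\eta$ would give $m\ge0$.

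We apply Lemma \ref{bern} with $a=e$ and $k=\eta^2$. Let $d_i=\xi-Dw_i(\bar x)$. By \eqref{eq.slope}, $\eta\le|d_i|\le3$. With $b=2\eta^{-17}(w_1-u)(\bar x)\in[0,4]$, we have $G_u=\eta^{-5}-b\ge0$ and
\begin{align*}
\zeta&=\eta^{-5}d_2-b\,d_1-2\eta^{-3}(\bar x-x_0)=\eta^{-5}d_2+O(\eta^{-2}),\\
Z&=2\eta^{-17}d_1\otimes d_1+bD^2w_1-\eta^{-5}D^2w_2-2\eta^{-3}I\\
&\ge2\eta^{-17}d_1\otimes d_1-C\eta^{-12}I .
\end{align*}
Remark \ref{unit} applies, so $|\xi|\ge1-10\varepsilon_\gamma$. Hence
\[
2\,\xi\cdot d_i=|d_i|^2+|\xi|^2-|Dw_i|^2\ge\eta^2-20\varepsilon_\gamma\ge\tfrac12\eta^2,
\]
and so $d_i\cdot\nu\ge\eta^2/8$.

For $i=2$ this gives $\zeta\cdot\nu\ge0$, so the first three terms of \eqref{eq.bern} are nonnegative. For $i=1$ it gives
\[
\M^-(Z)+\mu Z\nu\cdot\nu\ge(1+\mu)\big(c\eta^{-13}-C\eta^{-12}\big).
\]
The right side of \eqref{eq.bern} is at most $C\mu\eta^{-12}$. For large $\gamma$ this is a contradiction.
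\end{proof}

When the contact set is thick, almost convexity implies exact monotonicity. The \emph{width} of a set is the least width of a slab containing it.

\begin{prop}[{\bf A cone of monotonicity}]\label{cone}
Suppose that $\{u=0\}\cap\oB_1$ has width at least $\gamma^{-1/40}$, and let $\rho=\gamma^{-1/40}/(6n)$. Then there is a ball $\oB_\rho(e_*)\subset\oB_1$ such that
\[
e\cdot Du\ge u\quad\text{in }B_\rho,\qquad\text{for every }e\in\oB_\rho(e_*).
\]
\end{prop}

\begin{proof}
By John's lemma, the convex hull of $\{u=0\}\cap\oB_1$ contains a ball $\oB_{3\rho}(-e_*)$. By Theorem \ref{convex},
\[
Du(x)\cdot(x-y)\ge u(x)-7\eta\qquad\text{for }x\in\oB_1,\ y\in\{u=0\}\cap\oB_1 .
\]
This inequality is affine in $y$, so it extends to the convex hull. Taking $y=x-e$, we get
\[
e\cdot Du\ge u-7\eta\quad\text{in }\oB_{2\rho},\qquad\text{for }e\in\oB_\rho(e_*).
\]
Suppose that $e\cdot Du<u$ at some $x_1\in B_\rho$. For a constant $c_1\in(0,\frac18]$ chosen below, consider
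\[
\Phi=u-e\cdot Du+\frac{c_1\rho}8|Du|^2-\frac{c_1}\rho|x-x_1|^2\quad\text{in }\oB_\rho(x_1).
\]
We have $\Phi(x_1)>0$, and $\Phi\le0$ on $\{u=0\}$. On $\partial B_\rho(x_1)$ we have $\Phi\le7\eta-c_1\rho/2<0$ for large $\gamma$. So $\Phi$ has an interior maximum at a point where $u>0$.

There, Lemma \ref{bern} applies with
\[
k=\frac{c_1\rho}4,\qquad G_u=1,\qquad|\zeta-\xi|\le2c_1,\qquad Z=-\frac{2c_1}\rho I .
\]
By Remark \ref{unit}, $|\xi|\ge\frac12$, and so $\zeta\cdot\nu\ge\frac12|\xi|$. By \eqref{eq.mod} with $R=2\rho$, we have $\gamma H\ge(\lambda+\mu)/(12\rho)$. Thus \eqref{eq.bern} yields
\[
\frac{\lambda+\mu}{24\rho}\le\frac{\gamma H}2\le\frac{2c_1(n\Lambda+\mu)}\rho+\frac{192c_1\mu}\rho .
\]
This is false if $c_1=c_1(n,\lambda,\Lambda)$ is small.
\end{proof}

\section{Proof of Theorem \ref{main} and consequences}\label{sec.reg}

We return to \eqref{eq.obs} and to the notation \eqref{eq.resc}. Lemma \ref{mono} and Proposition \ref{c1a} hold for every $\gamma\ge2$, and constants may again depend on $\gamma$.

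\begin{lem}[{\bf Removing a small error}]\label{mono}
There is $\epsilon_0>0$ with the following property. Let $|e|\le1$ and $0<\kappa\le1$. Assume that $s\le\epsilon_0$, $r^{1/2}\le\epsilon_0\kappa$ and $\theta\notin(\epsilon_0,1-\epsilon_0)$. If
\[
e\cdot DV\ge\kappa V-\epsilon_0\kappa\theta\quad\text{in }B_2,
\]
then $e\cdot DV\ge\kappa V$ in $B_1$.
\end{lem}

\begin{proof}
Suppose that the conclusion fails at $x_1\in B_1$. By Lemma \ref{basic} and \eqref{eq.data}, there is $C_1\ge1$ such that $|DU-D\psi(x_1)|$ is at most $C_1\theta$ in $B_2$, and at most $C_1\theta|x-x_1|$ on $\{V=0\}\cap B_2$. We will choose $\tau\in(0,1)$ small, and then $\epsilon_0$ small in terms of $\tau$. The constants below do not depend on either.

Let $k=\tau\kappa/(C_1^2\theta)$ and
\[
\Phi=\kappa V-e\cdot DV+\tfrac k2|DU-D\psi(x_1)|^2-\tau\kappa\theta|x-x_1|^2\quad\text{in }\oB_1(x_1).
\]
Then $\Phi(x_1)>0$. If $\epsilon_0\le\tau/2$, then $\Phi\le0$ on $\{V=0\}$ and on $\partial B_1(x_1)$. So $\Phi$ has an interior maximum at a point $\bar x$ where $V>0$.

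We apply Lemma \ref{bern} to $U$, with $a=-e-kD\psi(x_1)$ and, up to an additive constant,
\[
G(x,u)=\kappa(u-\psi)+e\cdot D\psi-\tau\kappa\theta|x-x_1|^2 .
\]
Then $G_u=\kappa$. For small $\epsilon_0$, \eqref{eq.data} gives
\[
|\zeta-\kappa DV(\bar x)|\le3\tau\kappa,\qquad\|Z\|\le3\tau\kappa\theta,\qquad\frac{\mathrm{Lip}(g)}{g(\bar x)}|a+k\xi|\le Cr\le\tau\kappa .
\]
If $\theta\le\epsilon_0$, then $|DV|\le C\epsilon_0\le\tau$. If $\theta\ge1-\epsilon_0$, then $|DV(\bar x)-\xi|=|D\psi(\bar x)|\le C\epsilon_0\le\tau$. In both cases
\[
\zeta\cdot\nu\ge-4\tau\kappa\qquad\text{and}\qquad|\zeta^\top|\le4\tau\kappa .
\]
Moreover $H\ge c\theta|\xi|^{-\gamma}$ and $|\xi|\le C$, so $\theta+\theta|\xi|^{-2}\le CH$. Dividing \eqref{eq.bern} by $\kappa H$, we obtain
\[
1\le\tau\big(C+C|\xi|^{-1}-c|\xi|^{-\gamma}\big).
\]
Since $\gamma>1$, the bracket is bounded above. This is a contradiction for small $\tau$.
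\end{proof}

\begin{prop}[{\bf From monotonicity to $C^{1,\alpha'}$}]\label{c1a}
Let $x_0\in\Gamma_0$ and $v=u-\phi$. Suppose that $|Dv|\le Lv_n$ near $x_0$ for some $L\ge1$. Then alternative {\rm(i)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
The function $v\ge0$ is nondecreasing in every direction $y$ with $y_n\ge L|y'|$. Hence, near $x_0$, $\{v>0\}=\{x_n>h(x')\}$ with $h$ an $L$-Lipschitz function. In this proof constants may also depend on $L$.

Fix $i<n$ and $z\in\Gamma$ near $x_0$. Let $m(r)$ and $M(r)$ be the infimum and supremum of $v_i/v_n$ over $B_r(z)\cap\{v_n>0\}$, and let $\omega(r)=M(r)-m(r)\le2L$. Put $R=10L$. We claim that there are $\epsilon_1,c,C>0$ such that, if $s$ is small and $\theta\notin(\epsilon_1,1-\epsilon_1)$, then
\begin{equation}\label{eq.decay}
\omega(r)\le\max\big\{(1-c)\,\omega(Rr),\,Cr^{1/2}\big\}.
\end{equation}
Since $D\phi(x_0)=0$, the number $s$ is small whenever $r$ and $|z-x_0|$ are.

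In the variables \eqref{eq.resc}, $\{V>0\}=\{x_n>\tilde h(x')\}$ in $B_R$, with $\tilde h(0)=0$. For $d\in(0,1)$ let
\[
E=\{|x'|\le2,\ \tilde h(x')+d\le x_n\le5L\},\qquad\rho=\frac d{8L}.
\]
The set $E$ is connected, contains $\oB_1(4Le_n)$, and has distance at least $4\rho$ from $\{V=0\}$. By Lemma \ref{basic}(a), we can fix $d$ so that
\begin{equation}\label{eq.offE}
V\le\tfrac12\epsilon_0\theta\quad\text{in }B_2\setminus E .
\end{equation}

\emph{Step 1: $|DU|\ge c$ within distance $2\rho$ of $E$.} We take $\epsilon_1\le\min\{\epsilon_0,\theta_R,\frac12\}$. If $\theta\le\epsilon_1$, the assertion is Lemma \ref{basic}(b). So let $\theta\ge1-\epsilon_1$, and let $\tau<\rho^2/3$ be a small constant. By \eqref{eq.data}, $|D\psi|\le\tau^2$ in $B_R$ if $\epsilon_1$ and $s$ are small. Fix a constant $k>0$ with $k|DU|\le1/L$ in $B_R$. Since $U_n\ge|DU|/L-2\tau^2$, we have
\[
\Phi:=-U_n+\tfrac k2|DU|^2-\tau|x-x_1|^2\le2\tau^2-\frac{|DU|}{2L}-\tau|x-x_1|^2
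\]
for any $x_1$.

Suppose that $\mathrm{dist}(x_1,E)\le2\rho$ and $|DU(x_1)|\le\tau^2$. Then $\Phi(x_1)\ge-\tau^2$. So the maximum of $\Phi$ over $\oB_\rho(x_1)\subset\{V>0\}$ is interior, and there $|\xi|\le6L\tau^2$. But \eqref{eq.bern} gives $c|\xi|^{-2\gamma}\le C|\xi|^{-\gamma-1}$, with constants independent of $\tau$. This is impossible for small $\tau$.

\emph{Step 2: Harnack inequality.} Let $e$ be one of the two vectors
\[
e_i-m(Rr)e_n,\qquad M(Rr)e_n-e_i .
\]
Then $|e|\le2L$, and $W=e\cdot DV/\theta\ge0$ in $B_R$.

By Step 1, near $E$ the function $U$ solves
\[
F(D^2U)+\mu D^2U\nu\cdot\nu=g|DU|^{-\gamma},\qquad \nu=DU/|DU|.
\]
We subtract this equation from its translate by $te$, using Theorem \ref{A3} in case (A). The right sides differ by at most $C\theta\big(|DU(\cdot+te)-DU|+rt\big)$. In case (B), Schauder estimates for $U-D\psi(0)\cdot x$ give $|D^2U|\le C\theta$, so the change in $\nu$ contributes a term of the same size. Dividing by $t$ and letting $t\to0$, we find that within distance $\rho$ of $E$
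\[
\M_\mu^-(D^2U_e)\le C\theta(|DU_e|+r),\qquad\M_\mu^+(D^2U_e)\ge-C\theta(|DU_e|+r)
\]
in the viscosity sense, where $U_e=e\cdot DU$. By \eqref{eq.data},
\[
\M^-_\mu(D^2W)\le C|DW|+Cr^{1/2},\qquad\M^+_\mu(D^2W)\ge-C|DW|-Cr^{1/2}.
\]
A chain of Harnack inequalities now gives $\min_EW\ge c\max_EW-Cr^{1/2}$.

By Lemma \ref{basic}(c), there is a point of $\oB_1(4Le_n)$ where $|DV|\ge c\theta$, and hence $V_n\ge c\theta/L$. At that point the two choices of $W$ add up to at least $c\,\omega(Rr)$. We may assume that $\omega(Rr)\ge Cr^{1/2}$ with $C$ large, since otherwise \eqref{eq.decay} is clear. Then, for one of the two choices of $e$,
\begin{equation}\label{eq.onE}
e\cdot DV\ge c\,\theta\,\omega(Rr)\quad\text{in }E .
\end{equation}

\emph{Step 3: proof of \eqref{eq.decay}.} Let $\kappa=c_2\,\omega(Rr)$ and $e'=e-c_3\kappa e_n$, with $c_2,c_3$ small constants. By \eqref{eq.offE}, \eqref{eq.onE} and Lemma \ref{basic}(a),
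\[
e'\cdot DV\ge\kappa V-\epsilon_0\kappa\theta\quad\text{in }B_2 .
\]
We apply Lemma \ref{mono} to $e'/(3L)$ and $\kappa/(3L)$, and get $e'\cdot DV\ge0$ in $B_1$. This says that $m(r)\ge m(Rr)+c_3\kappa$ or $M(r)\le M(Rr)-c_3\kappa$. The claim follows.

\emph{Step 4: iteration.} We have $\theta^{-\alpha}=1+|D\phi(z)|r^{-\alpha}$. So the radii with $\theta\in(\epsilon_1,1-\epsilon_1)$ form an interval, possibly empty, whose endpoints have bounded ratio. Along a sequence $r_1R^{-j}$, inequality \eqref{eq.decay} is therefore available for all but a bounded number of $j$. For the remaining $j$ we use that $\omega$ is nondecreasing. It follows that $\omega(r)\le Cr^{\alpha'}$ for some $\alpha'>0$, uniformly in $z$ and $i$.

Hence there is $a(z)\in\R^{n-1}$ such that $|D'v+a(z)v_n|\le Cr^{\alpha'}v_n$ in $B_r(z)$. In that ball, $v$ is nondecreasing in all directions $y$ with $y_n\ge a(z)\cdot y'+Cr^{\alpha'}|y'|$. Consequently
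\[
|h(x')-h(z')-a(z)\cdot(x'-z')|\le C|x'-z'|^{1+\alpha'}
\]
for all $x',z'$ near $x_0'$. Thus $h\in C^{1,\alpha'}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
If (i) holds, the width of $\K\cap\oB_r(x_0)$ is $(1+o(1))r$, so (ii) fails.

Conversely, suppose that (ii) fails. Then there are $r_j\to0$ such that $\K\cap\oB_{r_j}(x_0)$ has width at least $\gamma^{-1/40}r_j$. By Remark \ref{blow}, along a subsequence the rescalings $V_j$ at $x_0$ converge in $C^1_{\rm loc}$ to a positive multiple of a global solution $u_0$. We may also assume that the sets $\{V_j=0\}\cap\oB_1$ converge in the Hausdorff distance. Their limit lies in $\{u_0=0\}$ and has width at least $\gamma^{-1/40}$. So Proposition \ref{cone} applies to $u_0$.

Let $\rho$ and $e_*$ be as in that proposition, and let $V$ be the rescaling at $x_0$ with radius $\rho r_j/4$. By the $C^1$ convergence,
\[
e\cdot DV\ge\tfrac\rho4V-o(1)\quad\text{in }B_2
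\]
as $j\to\infty$, uniformly for $e\in\oB_\rho(e_*)$. Here $\theta=1$. For large $j$, Lemma \ref{mono} with $\kappa=\rho/4$ gives $e\cdot DV\ge0$ in $B_1$ for all these $e$. In other words,
\[
e_*\cdot D(u-\phi)\ge\rho\,|D(u-\phi)|\quad\text{near }x_0 .
\]
Since $x_0\in\Gamma$, we have $e_*\ne0$. Rotations preserve our assumptions, so we may take $e_*=|e_*|e_n$. Proposition \ref{c1a} with $L=1/\rho$ then gives (i).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
In case (i) the density is $\frac12$. In case (ii), $|\K\cap B_r(x_0)|\le C(n)\gamma^{-1/40}r^n$ for small $r$. If $\K$ is the subgraph of an $L$-Lipschitz function, then $\K\cap\oB_r(x_0)$ contains a ball of diameter $r/(2L)>\gamma^{-1/40}r$, so (ii) fails.
\end{proof}

\subsection{Examples}

\begin{example}
The results apply to the model problem of \cite{dSV1}, in which $\G[u]=|Du|^\gamma\Delta u$ and $f\equiv1$. Both alternatives occur, already for $\phi\equiv0$. The solution $\beta^{-1}\alpha^{-\alpha}(x_n^+)^\beta$ satisfies (i). For $1\le k\le n$, the solution
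\[
\beta^{-1}(k+\beta-2)^{-\alpha}(x_1^2+\dots+x_k^2)^{\beta/2}
\]
satisfies (ii).
\end{example}

\begin{example}
Case (A) contains both Pucci operators and, more generally, all Isaacs operators
\[
F(X)=\inf_{a}\sup_{b}\mathrm{Tr}(A^{ab}X),\qquad\lambda I\le A^{ab}\le\Lambda I .
\]
For these, solutions need not be $C^2$ even where the equation is uniformly elliptic.
\end{example}

\begin{example}
Let $u\ge0$ be a weak solution of $\Delta_pu=\chi_{\{u>0\}}$ with $p\ge p_0(n)$. It is a viscosity solution of \eqref{eq.obs} in case (B), and $\Gamma=\Gamma_0$. So the free boundary is $C^{1,\alpha'}$ near each of its points at which $\{u=0\}$ has upper density greater than $C(n)p^{-1/40}$.
\end{example}

\section{Hausdorff dimension of the free boundary}\label{sec.dim}

\begin{proof}[{\bf Proof of Theorem \ref{dim}}]
Let $u_0$ be a global solution, let $w$ be given by Lemma \ref{approx}, and let $D=\{w\le2\sigma\}\cap\oB_2$. This set is convex. If $x\in\oB_1$ is a free boundary point of $u_0$, then $w(x)\le\sigma$, so $x\in D$. By Lemma \ref{ascent}, $w\ge u_0>2\sigma$ at some point of $\partial B_{3\sigma}(x)$. Hence $\mathrm{dist}(x,\partial D)\le3\sigma$.

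Now let $S\subset\Gamma_0$ be compact. By Remark \ref{blow} and compactness, there is $r_0>0$ with the following property. For $z\in S$ and $r\le r_0$, the set $r^{-1}(S-z)\cap\oB_1$ lies within distance $4\sigma$ of the boundary of a convex subset of $\oB_2$.

The $5\sigma$-neighborhood of such a boundary has volume at most $C(n)\sigma$. Taking a maximal $\sigma r$-separated subset, we cover $S\cap\oB_r(z)$ by at most $C(n)\sigma^{1-n}$ closed balls of radius $\sigma r$ centered on $S$. Iterating this covering gives
\[
\dim_{\mathcal H}S\le n-1+\frac{\log C(n)}{\log(1/\sigma)}.
\]
Since $\log(1/\sigma)\ge\frac13\log\gamma$ for large $\gamma$, the theorem follows.
\end{proof}

\section{Appendix}

We state here the known results used above. All differential inequalities are meant in the viscosity sense.

\begin{thm}[{\bf Harnack inequality for large gradients, \cite{IS2}}]\label{A1}
Let $w\ge0$ be continuous in $B_1$. Suppose that $\M^-(D^2w)\le C_0$ and $\M^+(D^2w)\ge-C_0$ hold for all test functions whose gradient has length at least $N$. Then
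\[
\sup_{B_{1/2}}w\le C\Big(\inf_{B_{1/2}}w+C_0\Big),
\]
where $C$ depends only on $n$, the ellipticity constants and $N/C_0$.
\end{thm}

We also use the Krylov--Safonov form of this inequality, in which $N=0$ and terms $\mp C|Dw|$ are added to the two operators. It is included in the result of \cite{IS2}.

\begin{thm}[{\bf Interior gradient estimate}]\label{A2}
There is $\alpha_0=\alpha_0(n,\lambda,\Lambda,\gamma)>0$ with the following property. If $w$ is continuous in $B_1$, with $|w|\le C_0$ and $-C_0\le\G[w]\le C_0$, then
\[
\|w\|_{C^{1,\alpha_0}(B_{1/2})}\le C(n,\lambda,\Lambda,\gamma,C_0).
\]
An estimate of the same form holds with $\G[w]$ replaced by $F(D^2w)$, or by a linear uniformly elliptic operator with H\"older coefficients. In the latter case $C$ also depends on their H\"older norm.
\end{thm}

In case (A) this is \cite[Theorem 1]{IS1}, whose proof uses only the two inequalities. In case (B) the inequalities hold in the weak sense by \cite{JJ}, and the estimate is that of \cite{DiB,T}. The last assertion is due to Caffarelli \cite[Chapter 8]{CC}.

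\begin{thm}[{\bf Differences of solutions}]\label{A3}
If $F(D^2w_i)=h_i$ with $w_i$ and $h_i$ continuous, $i=1,2$, then
\[
\M^-\big(D^2(w_1-w_2)\big)\le h_1-h_2\le\M^+\big(D^2(w_1-w_2)\big).
\]
\end{thm}

This is a standard consequence of the theorem of sums \cite{CIL}; see also \cite[Section 5.2]{CC}.

\end{document}
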